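\documentclass[prd,aps,tightenlines,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mel}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Pretzelosity at large transverse momentum and polarized Drell-Yan processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete order-$\alpha_s$ tail of the pretzelosity $h_{1T}^\perp$, the last of the eight leading-power quark distributions whose behavior at large transverse momentum was not fully known. It is a convolution of chiral-odd twist-four correlation functions with up to two gluon fields. The result follows from a single operator formula, which also contains the tails of $h_1$, $h_1^\perp$ and $h_{1L}^\perp$. We further show that the twist-two parts of $g_{1T}$, $h_{1L}^\perp$ and $h_{1T}^\perp$ are fixed to all orders by the helicity and transversity matching coefficients, so that they are now known to three loops. As an application we obtain the pretzelosity terms of the polarized Drell-Yan angular distribution at intermediate transverse momentum.
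\end{abstract}

\maketitle

\section{Introduction}

Azimuthal and spin asymmetries in the Drell-Yan process and in semi-inclusive deep inelastic scattering are described at small transverse momentum by eight transverse momentum dependent (TMD) quark distributions~\cite{MT,AMS}. For $k_\perp\gg\Lambda_{\rm QCD}$ these distributions develop perturbative tails, which can be written in terms of collinear correlation functions. The tails connect the TMD and collinear descriptions of an asymmetry~\cite{JQVY,BBDM}, and they constrain the parameterizations used in fits.

Zhou, Yuan and Liang~\cite{ZYL} calculated the tails of the worm-gear functions $g_{1T}$ and $h_{1L}^\perp$ in terms of twist-three correlations. They left out the pretzelosity $h_{1T}^\perp$, which requires twist four, together with the two Drell-Yan structure functions in which it enters their analysis. The other seven distributions have since been studied in depth. The matching of $f_1$, $g_{1L}$ and $h_1$ is known to three loops~\cite{N3LO,Zhu}. That of the Sivers, Boer-Mulders and worm-gear functions is known to one loop~\cite{STV,RRSV}, and the Sivers function has recently reached two loops~\cite{Sivers2}.

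Much less is known about pretzelosity. The $1/k_\perp^4$ term allowed by power counting vanishes at one and two loops~\cite{GSV}, and Chai, Chen and Ma~\cite{CCM} showed that it vanishes at all orders. They also found the two-quark contribution to the $1/k_\perp^6$ term and studied a particular quark-gluon state, but left the complete matching open. Moos and Vladimirov~\cite{MV} obtained the part of geometric twist three at tree level. Renormalization kernels for general twist-four light-ray operators are available~\cite{BMR}, although to our knowledge they have not been applied to this problem.

In this paper we calculate the complete $1/k_\perp^6$ tail at order $\alpha_s$. The main observation is that every operator which can contribute survives in a self-dual background that depends on only two coordinates. The propagators in this background are elementary, so the one-loop calculation can be done for any number of gluon fields at once. We use the background field method in coordinate space~\cite{BB,STV} and the known simplicity of propagators in self-dual fields~\cite{BCCL}. We also determine the twist-two parts of $g_{1T}$, $h_{1L}^\perp$ and $h_{1T}^\perp$ at all orders. This extends a one-loop observation of Alvaro {\it et al.}~\cite{Alvaro} for gluon distributions.

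Section~II defines the correlation functions. Section~III contains the statements that hold at all orders. The one-loop calculation is done in Sec.~IV, where the main result, Eqs.~(\ref{main})--(\ref{K}), is also compared with the known special cases. Section~V treats the Drell-Yan process, and Sec.~VI is a summary.

\section{Twist-four correlation functions and TMD distributions}

We take massless quarks, set $P^+=1$, and use $D_\mu=\partial_\mu-igA_\mu$. The transverse part of a vector is written as $V=(V^1+iV^2)/\sqrt2$ and $\bar V=(V^1-iV^2)/\sqrt2$. A point $r$ has coordinates $t=r^+$, $z=r^-$, $w$, $\bar w$, with $r^2=2(tz-w\bar w)$. We also use $u=-iw$.

The chiral-odd TMD operator is
\begin{equation}
{\cal O}(z,\vec b)=\tfrac12\,\bar q(r)\,W\,i\sigma^{w+}\gamma_5\,q(0)\ ,\qquad t=0\ ,\quad b^2=2w\bar w\ .
\end{equation}
The staple $W$ runs along the light cone to $z=-\infty$, as appropriate for the Drell-Yan process. We use the standard soft subtraction with rapidity scale $\zeta$~\cite{Collins}. For a nucleon of mass $M$, helicity $\lambda$ and transverse spin $S$, the decomposition of Ref.~\cite{MT} reads
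\begin{equation}
\Phi(x,\vec k)=\int\frac{dz\,d^2b}{(2\pi)^3}\,e^{-ixz+i\vec k\cdot\vec b}\langle{\cal O}\rangle
=S\,h_1+\frac{k}{M}\left(\lambda h_{1L}^\perp-ih_1^\perp\right)+\frac{k^2\bar S}{M^2}\,h_{1T}^\perp\ .
\label{param}
\end{equation}
Here $k$ is the complex component, and $k_\perp^2=2k\bar k$. We take $x>0$; antiquarks follow by charge conjugation. In $b$ space the three terms become $\sum_{m=0}^2(u^m/m!)\,\Phi_m(x,b)$, where
\begin{equation}
\Phi_0=S\,h_1\ ,\qquad \Phi_1=M\left(\lambda h_{1L}^{\perp(1)}-ih_1^{\perp(1)}\right)\ ,\qquad \Phi_2=M^2\bar S\,h_{1T}^{\perp(2)}\ .
\label{Phim}
\end{equation}
At lowest order and $b=0$, $f^{(m)}$ is the moment $\int d^2k\,(k_\perp^2/2M^2)^mf$.

Let $\eta$ be a spinor with $\gamma^-\eta=\gamma^{\bar w}\eta=0$. Write the part of the quark field that has the chirality of $\eta$ as $\psi_z\eta-\frac12\psi_w\gamma^+\gamma^w\eta$, and define $\chi_z,\chi_w$ in the same way from the charge conjugate field. The matrix $\sigma^{w+}\gamma_5\propto\gamma^+\gamma^w$ has rank one, and we normalize $\chi$ so that ${\cal O}=\chi_zW\psi_z$. With
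\begin{equation}
a\wedge c=a_zc_w-a_wc_z\ ,\qquad (\tilde V_z,\tilde V_w)=(V_{\bar w},V_t)\ ,
\end{equation}
the Dirac equation becomes
\begin{equation}
D\wedge\psi=0\ ,\qquad \tilde D\wedge\psi=0\ ,
\label{dirac}
\end{equation}
and $\chi$ obeys the same equations in the conjugate color representation.

We define the collinear functions in the gauge $A^+=0$, $A_\perp(z=-\infty)=0$, where $W=1$. The gluon field we need is
\begin{equation}
B(z)=-gA_w(z)=-g\int_{-\infty}^zd\sigma\,F_{zw}(\sigma)\ .
\end{equation}
In another gauge all fields are joined to $-\infty$ by gauge links and $\partial_u$ becomes a covariant derivative there, so the functions below are gauge invariant. We denote the Fourier components of a matrix element on the light ray by double brackets,
\begin{equation}
\langle\chi(z_0)B(z_1)\cdots B(z_n)\psi(z_{n+1})\rangle
=\int\prod_{j=0}^n dy_j\,e^{iy_j(z_j-z_{j+1})}\,\mel{\chi B\cdots B\psi}(y_0,\dots,y_n)\ .
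\end{equation}
We write $y=y_0$, $y'=y_n$ and $x_g=y-y'$, and call the middle fraction $v$ when $n=2$.

The two-quark functions are $\Phi_m(y)=\mel{(\partial_u^m\chi_z)\psi_z}$. They are decomposed as in Eq.~(\ref{Phim}), and $h_{1L}^{\perp(1)}(y)$ is the function $\tilde h$ of Ref.~\cite{ZYL}. At collinear twist three there is also $T(y,y')=\mel{\chi_zB\psi_z}$. At collinear twist four we introduce
\begin{align}
M^2\bar S\,H_1(y,y')&=\mel{(\partial_u\chi_z)B\psi_z}\ , & M^2\bar S\,H_2(y,y')&=-\mel{\chi_zB\,\partial_u\psi_z}\ ,\nonumber\\
M^2\bar S\,H_3(y,v,y')&=\mel{\chi_zBB\psi_z}\ , & M^2\bar S\,H_4(y,v,y')&=\mel{\chi_z\,{\rm tr}(BB)\,\psi_z}\ ,\nonumber\\
M^2\bar S\,H_5(y,y')&=-\mel{\chi_wB\psi_z}\ . & &
\end{align}
The color structures of $H_3$ and $H_4$ are those met in the study of double gluonic poles~\cite{BMM}. The function $H_5$ is only an abbreviation, since $D\wedge\chi=0$ gives
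\begin{equation}
y\,H_5(y,y')=H_1(y,y')+\int dv\,H_3(v,y,y')\ .
\label{eom}
\end{equation}
Hermiticity and reflection of a transverse axis imply
\begin{equation}
H_1(y,y')^*=H_2(y',y)\ ,\qquad H_{3,4}(y,v,y')^*=H_{3,4}(y',v,y)\ .
\label{herm}
\end{equation}
In the same way, $H_5(y',y)^*$ describes $-\chi_zB\psi_w$.

\section{Quark distributions at large transverse momentum}

\subsection{Operators that contribute}

The tail is determined by the terms of the small-$b$ operator expansion that are not polynomial in $\vec b$. To find the relevant operators, rescale $t$ and $\bar w$ by a common factor while keeping $z$ and $w$ fixed. This is a combination of a dilatation, a boost and a complex rotation. Together with a chiral rotation, it leaves the classical action invariant if we assign the weights
\begin{equation}
E(D_z)=E(D_w)=E(\psi_{z,w})=E(\chi_{z,w})=0\ ,\qquad E(D_t)=E(D_{\bar w})=1\ .
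\end{equation}
Field strengths have the weights of the corresponding commutators. The Lagrangian has weight two, so the quark components of the opposite chirality, which multiply the two equations (\ref{dirac}), have weights two and one.

Perturbation theory breaks this symmetry only by logarithms. An operator of weight $E$ therefore enters the expansion of ${\cal O}$ with the power $\bar w^E$. In the structure $u^m\Phi_m$ it comes with $u^m(b^2)^E$. No weight is negative, so $\Phi_2$ has no $1/b^2$ term, in agreement with Ref.~\cite{CCM}.

The leading term of each $\Phi_m$ thus contains only operators of weight zero. They have collinear twist $m+2$ and are built from $\chi_{z,w}$, $\psi_{z,w}$, $F_{zw}$, $D_z$ and $D_w$. Conservation of quark number and chiral charge allows exactly one $\chi$ and one $\psi$, which excludes four-quark and purely gluonic operators.

We may therefore set all background fields and derivatives of positive weight to zero. The background then consists of
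\begin{equation}
\chi_{z,w}(X)\ ,\quad \psi_{z,w}(X)\ ,\quad A_{z,w}(X)\ ,\qquad X=(z,w)\ ,
\label{bg}
\end{equation}
understood as power series in $w$. Any such gluon field is self-dual and solves the Yang-Mills equations. The only remaining field equations are $D\wedge\psi=D\wedge\chi=0$, and these also hold in QCD. The restriction to (\ref{bg}) therefore loses no information about the operators of weight zero.

\subsection{General form of the tail}

Let $a_s=\alpha_s/4\pi$ and $L=\ln(\mu^2b^2e^{2\gamma_E}/4)$. We show in Sec.~IV that
\begin{equation}
\Phi_m(x,b)=\left[1+a_sC_F\left(2L\ln\frac{\mu^2}{\zeta}-L^2\right)\right]\Phi_m(x)-2a_sL\,R_m(x)+\dots\ .
\label{form}
\end{equation}
The omitted terms are of higher order in $a_s$ or $b^2$, or are independent of $b$. For $m=0$ this is the known transversity result~\cite{GSV}, with
\begin{equation}
R_0(x)=C_F\int_x^1\frac{dy}{y}\,\frac{2\xi}{(1-\xi)_+}\,\Phi_0(y)\ ,\qquad \xi=\frac xy\ .
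\label{R0}
\end{equation}
At $k_\perp\neq0$ the Fourier transform replaces $L$ by $-1/(\pi k_\perp^2)$, $L^2$ by $-2\ln(\mu^2/k_\perp^2)/(\pi k_\perp^2)$, and $u$ by $-\partial/\partial\bar k$. Hence
\begin{equation}
\Phi(x,\vec k)=\frac{\alpha_s}{2\pi^2k_\perp^2}\sum_m\frac1{\bar k^m}
\left\{R_m(x)+C_F\Phi_m(x)\left(\ln\frac{\zeta}{k_\perp^2}+\sum_{j=1}^m\frac1j\right)\right\}\ .
\label{tail}
\end{equation}

\subsection{Twist-two parts at all orders}

By the field equations, each operator in the expansion is the sum of a part of geometric twist two and of operators with at least three fields. The latter vanish between on-shell one-parton states. These states therefore determine the twist-two, or Wandzura-Wilczek, part~\cite{WW}.

A parton with $p^+=1$ and transverse momentum $\vec p$ is obtained from one with $\vec p=0$ by a light-front transverse boost. This boost preserves the helicity, $\vec b$, the link direction and the soft factor, and it shifts $z$ by $-\vec p\cdot\vec b$. At any order it therefore multiplies the distribution by $e^{-ix\vec p\cdot\vec b}$, the phase found at one loop in Ref.~\cite{Alvaro}. The terms of order $u^m\bar w^0$ then obey
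\begin{equation}
\int_{-1}^1dx\,x^{N-1-m}\,\Phi_m(x,b)=\bar p^{\,m}\int_{-1}^1dx\,x^{N-1}\,\Phi_0(x,b)\qquad\text{in a parton}\ .
\label{parton}
\end{equation}

Let $O_N$ be the local twist-two operator that gives $\int dx\,x^{N-1}\Phi_0(x)$. The complex Lorentz transformation $V^+\to V^++\epsilon\bar V$, $V\to V+\epsilon V^-$ turns it into a sum $\sum_m\epsilon^mO_{N,m}$ over components of its multiplet. By dimension, boost weight, helicity and chirality, $O_{N,m}$ is the only twist-two operator that can appear on the left of Eq.~(\ref{parton}).

The matrix element of $O_N$ is proportional to $(S^wP^+-S^+P^w)(P^+)^{N-1}$. For a massless quark, whose transverse spin vector obeys $S^+=S\cdot p=0$, the transformation multiplies it by $(1+\epsilon\bar p)^{N+1}$. Equation~(\ref{parton}) then says that $O_{N,m}/\binom{N+1}{m}$ has the same coefficient function as $O_N$. For the nucleon, $P^-=M^2/2$, $S^+=\lambda/M$ and $S^-=-\lambda M/2$, and the transformation gives
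\begin{equation}
S\ \to\ S-\epsilon\lambda M-\tfrac12\epsilon^2M^2\bar S\ .
\end{equation}
The twist-two parts of $\int dx\,x^{N-2}h_{1L}^{\perp(1)}(x,b)$ and $\int dx\,x^{N-3}h_{1T}^{\perp(2)}(x,b)$ are thus equal to $\int dx\,x^{N-1}h_1(x,b)$ times $-1/(N+1)$ and $-1/[N(N+1)]$, respectively.

The argument applies equally to the $\gamma^+\gamma_5$ correlator, whose terms of order $\bar w^0$ are $\lambda g_{1L}+uM\bar Sg_{1T}^{(1)}$. Here only the axial quark and gluon multiplets have spin-dependent nucleon matrix elements. For both of them the parton factor is $(1+\epsilon\bar p)^N$, while $\lambda\to\lambda+\epsilon M\bar S$ in the nucleon. The ratio of moments is therefore $1/N$. Inverting the moments, we find at leading power in $b$ and to all orders in $\alpha_s$
\begin{align}
g_{1T}^{(1)}(x,b)\big|_{\rm tw2}&=x\int_x^1\frac{dy}{y}\,g_{1L}(y,b)\ ,\nonumber\\
h_{1L}^{\perp(1)}(x,b)\big|_{\rm tw2}&=-x^2\int_x^1\frac{dy}{y^2}\,h_1(y,b)\ ,\nonumber\\
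h_{1T}^{\perp(2)}(x,b)\big|_{\rm tw2}&=-x^2\int_x^1\frac{dy}{y^2}\,(y-x)\,h_1(y,b)\ .
\label{WW}
\end{align}
Both sides are taken at the same $\mu$ and $\zeta$, which are held fixed in the integrals.

The twist-two parts of the worm-gear functions were known at one loop~\cite{RRSV}. Inserting the coefficients of Ref.~\cite{Zhu} in Eq.~(\ref{WW}) gives them at three loops. The third line is a hadron mass effect of order $M^4/k_\perp^6$, so it does not conflict with Refs.~\cite{GSV,CCM}. It is absent from the classification in Table~1 of Ref.~\cite{RRSV}. Such a term is to be expected, because models with free on-shell quarks have nonzero pretzelosity~\cite{ESTZ}.

\section{The transverse momentum dependent distribution $h_{1T}^\perp$}

We now calculate the full one-loop logarithm in the background (\ref{bg}), taken in the gauge of Sec.~II. The quantum gluon $a_\mu$ is treated in the background Feynman gauge, in which it does not couple to the link at infinity. Diagrams confined to one side of the operator have no scale. There remain the exchanges between the two links, between a quark and the opposite link, and between the two quarks. The coefficient of $L$ can be calculated in four dimensions. As usual for a coefficient function, we may assume that $F_{zw}$, $\chi$ and $\psi$ decrease rapidly along the light ray.

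\subsection{Propagators}

In this background $D^2=2\Box$ with $\Box=D\wedge\tilde\partial$, and $\tilde\partial$ commutes with all background fields. Let $[X,Y]$ be the straight Wilson line from $Y$ to $X$. The exact inverse of $\Box$ is
\begin{equation}
G(r,r')=G_1(r-r')\,[X,X']\ ,\qquad G_1(r)=\frac{-i}{2\pi^2(r^2-i0)}\ ,
\end{equation}
where $G_n$ denotes the kernel of the free operator $\Box^{-n}$. Indeed, for $r'=0$ the terms of $\Box G$ with a derivative on the Wilson line are proportional to $(zD_z+wD_w)[X,0]=0$.

The kinetic operator of the gluon is $g_{\mu\nu}D^2+2[D_\mu,D_\nu]$. Since $F_{\mu\rho}F^\rho{}_\nu=0$, its inverse is at most linear in $f=[D_z,D_w]$. For $j,l\in\{z,w\}$ and $\epsilon_{zw}=1$,
\begin{equation}
\langle a_j\tilde a_l\rangle=-\langle\tilde a_ja_l\rangle=\frac i2\epsilon_{jl}G\ ,\qquad
\langle\tilde a_j\tilde a_l\rangle=0\ ,\qquad
\langle a_ja_l\rangle=-\frac i2\epsilon_{jl}\,GfG\ .
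\end{equation}
In particular $\langle a_za_z\rangle=0$, so the exchange between the two links vanishes.

To first order in $a$, Eq.~(\ref{dirac}) gives $D\wedge\delta\psi=ig\,a\wedge\psi$ and $\tilde\partial\wedge\delta\psi=ig\,\tilde a\wedge\psi$. Apply $\tilde\partial_z$ to the first equation and $D_z=\partial_z$ to the second, and subtract. This yields
\begin{equation}
\delta\psi_z=ig\,G\left(c\wedge\psi-\tilde a\wedge\psi'\right)\ ,\qquad c_j=\tilde\partial_za_j-D_z\tilde a_j\ ,
\label{dpsi}
\end{equation}
where a prime on a field means $\partial_z$. The same formula holds for $\chi$ with $t^a\to-t^{aT}$.

From $[D_z,\Box]=-f\tilde\partial_z$ we have $\tilde\partial_z\,GfG=[D_z,G]$. This identity removes the field strength from all the contractions we need:
\begin{equation}
\langle c_ja_l\rangle=\frac i2\epsilon_{jl}\,GD_z\ ,\qquad
\langle c_j\tilde a_l\rangle=\langle\tilde a_jc_l\rangle=\frac i2\epsilon_{jl}\,\tilde\partial_zG\ ,\qquad
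\langle c_jc_l\rangle=0\ .
\label{cc}
\end{equation}

The vertex integrals are also elementary. If $f_1$ and $f_2$ depend only on $X$, then
\begin{align}
(G_1f_1G_1)(r,0)&=G_2(r)\int_0^1d\beta\,f_1(\beta X)\ ,\nonumber\\
(G_1f_1G_1f_2G_1)(r,0)&=2G_3(r)\int_0^1d\alpha\int_0^\alpha d\beta\,f_1(\alpha X)f_2(\beta X)\ .
\label{chain}
\end{align}
To prove this, take plane waves for $f_1$ and $f_2$ and combine the denominators with Feynman parameters. The momenta of the waves are null and orthogonal to each other. The shift of the integration momentum therefore produces no mass term, but only the phases shown. At $t=0$ we have
\begin{equation}
\frac i2\,g^2G_2=2a_sL+{\rm const}\ ,\qquad 2\tilde\partial_zG_3=-w\,G_2\ .
\label{G23}
\end{equation}

The Wilson lines in $G$ are themselves functions of the $X$ coordinates alone. Equation~(\ref{chain}) thus places every vertex on one straight segment. For a gluon exchanged between $\alpha X$ and $\beta X$ the color factor is $t^a[\alpha X,X][0,\beta X]t^b\,[\alpha X,\beta X]^{ab}$. By the Fierz identity it equals
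\begin{equation}
C_{\alpha\beta}(X)=\frac12\,{\rm tr}[0,X]\;[\alpha X,\beta X]-\frac1{2N_c}\,[\alpha X,X][0,\beta X]\ ,
\label{color}
\end{equation}
where $[\alpha X,\beta X]=P\exp\big(u\int_\beta^\alpha d\tau\,B(\tau X)\big)$.

\subsection{Contribution from the gauge links}

The link attached to $\chi$ supplies $ig\int_{-\infty}^zd\sigma\,a_z$ at the points $X_\sigma=(\sigma,w)$. All of these points lie at the same invariant distance from the origin. When we contract with Eq.~(\ref{dpsi}), only $-c_w\psi_z+\tilde a_w\psi_z'$ contributes, with
\begin{equation}
\langle c_wa_z\rangle=\frac i2\,\partial_\sigma G\ ,\qquad \langle\tilde a_wa_z\rangle=\frac i2\,G\ .
\end{equation}
The first term is a total derivative. Its lower limit vanishes, because the average of $\psi_z$ over the segment falls like $1/|\sigma|$. The diagram therefore equals $-2a_sL\,{\cal K}_a$, with
\begin{equation}
{\cal K}_a=\int_0^1d\beta\,\chi_z(X)\left\{\int_{-\infty}^zd\sigma\,C_{1\beta}(X_\sigma)\,\psi_z'(\beta X_\sigma)
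-C_{1\beta}(X)\,\psi_z(\beta X)-\frac{C_F}{\beta}\,\psi_z(0)\right\}\ .
\label{Ka}
\end{equation}
The mirror diagram ${\cal K}_b$ is obtained by exchanging the roles of $\chi$ at $X$ and $\psi$ at $0$.

The last term of Eq.~(\ref{Ka}) subtracts the rapidity divergence. To justify it, insert the regulator $e^{\delta(\sigma-z)}$ and write $C=C_F+(C-C_F)$. For a quark with momentum fraction $y'$, the first part gives $C_F$ times
\begin{equation}
\int_0^1d\beta\,\frac{y'\,\psi_z(\beta X)}{\beta y'+i\delta}\ \to\ \psi_z(0)\ln\frac{y'}{i\delta}+\int_0^1\frac{d\beta}{\beta}\left[\psi_z(\beta X)-\psi_z(0)\right]\ .
\end{equation}
In the second part put $s=\beta\sigma$, so that the measure is $ds\,d\beta/\beta$. Since $B$ vanishes at $-\infty$, the factor $C-C_F$ is of order $\min(1,\beta/|s|)$ for $s<0$. The $s$ integral is then $O(\beta\ln\beta)$, and the $\beta$ integral converges.

The divergence of the two diagrams is thus $2C_F\ln(x/\delta)$ times the tree operator, for every $m$. The soft factor and the ultraviolet counterterm are also multiplicative. Their combined effect can be read from the known case $m=0$, and this gives the square bracket in Eq.~(\ref{form}).

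\subsection{Contribution from the exchange between the quarks}

We contract $\delta\chi_z$ with $\delta\psi_z$. By Eq.~(\ref{cc}) only the mixed terms survive. With color suppressed,
\begin{equation}
\left\langle(c\wedge\chi-\tilde a\wedge\chi')(c\wedge\psi-\tilde a\wedge\psi')\right\rangle
=-\frac i2\,\tilde\partial_zG\,\left(\chi'\wedge\psi+\chi\wedge\psi'\right)\ .
\end{equation}
The vertices give $(-ig)(ig)=g^2$, and $\tilde\partial_z$ can be taken outside the vertex integrals. Equations~(\ref{chain}) and (\ref{G23}) then give $-2a_sL\,{\cal K}_c$, with
\begin{equation}
{\cal K}_c=-w\int_0^1d\alpha\int_0^\alpha d\beta\left\{\chi'(\alpha X)\wedge C_{\alpha\beta}(X)\psi(\beta X)+\chi(\alpha X)\wedge C_{\alpha\beta}(X)\psi'(\beta X)\right\}\ .
\label{Kc}
\end{equation}
This establishes Eq.~(\ref{form}), with
\begin{equation}
R_m(x)=\int\frac{dz}{2\pi}\,e^{-ixz}\,\partial_u^m\langle{\cal K}_a+{\cal K}_b+{\cal K}_c\rangle\big|_{u=0}\ .
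\label{master}
\end{equation}
We have not expanded in the background field. As an operator relation, Eq.~(\ref{master}) holds for every $m$.

\subsection{Result in momentum space}

Give the fields the additional dependence $\exp\sum_j\kappa_j(u_j-u_{j+1})$, and put $\omega_j=iy_jz+\kappa_ju$. In a forward matrix element, $\kappa_0$ stands for $\partial_u$ acting on $\chi$, and $\kappa_n$ for $-\partial_u$ acting on $\psi$. Ordered integrals along the segment produce the functions
\begin{equation}
I(\omega_1,\dots,\omega_p)=\int_{\tau_j\ge0,\ \sum\tau_j\le1}d^p\tau\;e^{\sum_j\tau_j\omega_j}\ .
\end{equation}
Applying $\partial_\omega^l/l!$ to $I$ adds $l$ copies of the argument $\omega$. The Fourier transform of $I(ia_1z,\dots,ia_pz)$ is, for $x>0$,
\begin{equation}
\Delta(a_1,\dots,a_p)=\int d^p\tau\,\delta\Big(x-\sum_j\tau_ja_j\Big)
=\frac1{(p-1)!}\sum_j\frac{\theta(a_j-x)\,(a_j-x)^{p-1}}{a_j\prod_{l\ne j}(a_j-a_l)}\ ,
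\end{equation}
where equal arguments are understood as limits.

Consider the middle term of Eq.~(\ref{Ka}), without its sign. By Eq.~(\ref{color}), the part with $n$ gluons in one color string is
\begin{equation}
u^n\left[\frac{N_c}2\,I(\omega_0,\dots,\omega_n)-\frac{(-1)^n}{2N_c}\,I(\omega_0,\omega_0-\omega_1,\dots,\omega_0-\omega_n)\right]\ .
\label{string}
\end{equation}
The trace in Eq.~(\ref{color}) first depends on $B$ at second order. It multiplies $\chi_z{\rm tr}(BB)\psi_z$ by
\begin{equation}
\frac{u^2}4\,I(\omega_0-\omega_1)\,I(\omega_1-\omega_2)\,I(\omega_2)\ .
\label{trace}
\end{equation}

The first term of Eq.~(\ref{Ka}) has the same parameter integrals. After the Fourier transform in $z$, its integrand depends on $\sigma$ through $e^{-i(y-x)\sigma}$, and the derivative gives $-iy'$. The two terms together are therefore Eqs.~(\ref{string}) and (\ref{trace}) multiplied by
\begin{equation}
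\rho(y,y')=\frac{y'}{y-x+i0}-1\ .
\end{equation}
For $n=0$, the subtraction turns this pole into a plus distribution, and ${\cal K}_a+{\cal K}_b$ gives the kernel $2C_F\xi^{m+1}/(1-\xi)_+$.

In ${\cal K}_c$ the two derivatives add up to $ix_g$, so there is no two-quark term. The one-gluon term is $\chi_zB\psi_w-\chi_wB\psi_z$ multiplied by
\begin{equation}
u^2x_g\left\{\frac{N_c}2\,I(\omega_0,\omega_1,0)+\frac1{2N_c}\left[I(\omega_0,\omega_0-\omega_1,0)+I(\omega_1,\omega_1-\omega_0,0)\right]\right\}\ .
\label{ladder}
\end{equation}
The three terms come from a background gluon between $\beta$ and $\alpha$, below $\beta$, and above $\alpha$. Terms with more gluons are of order $u^3$.

It remains to collect the terms of order $u^2$ in Eqs.~(\ref{string}), (\ref{trace}) and (\ref{ladder}). By Eq.~(\ref{herm}) and the remark after it, the mirror terms are the complex conjugates. Writing $R_2=M^2\bar S\,A_{h_{1T}^\perp}$ and comparing Eq.~(\ref{tail}) with Eq.~(\ref{param}), we obtain our main result,
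\begin{equation}
h_{1T}^\perp(x,k_\perp)=\frac{2\alpha_s}{\pi^2}\frac{M^4}{(k_\perp^2)^3}
\left\{A_{h_{1T}^\perp}(x)+C_F\,h_{1T}^{\perp(2)}(x)\left(\ln\frac{\zeta}{k_\perp^2}+\frac32\right)\right\}\ ,
\label{main}
\end{equation}
where
\begin{align}
A_{h_{1T}^\perp}(x)={}&C_F\int_x^1\frac{dy}{y}\,\frac{2\xi^3}{(1-\xi)_+}\,h_{1T}^{\perp(2)}(y)\nonumber\\
&+4\,{\rm Re}\int dy\,dy'\left\{\rho\left[K_1H_1+K_2H_2+\int dv\,(K_3H_3+K_4H_4)\right]+K_5H_5\right\}\ .
\label{A}
\end{align}
The hard coefficients are
\begin{align}
K_1&=\frac{N_c}2\,\Delta(y,y,y')+\frac1{2N_c}\left[\Delta(y,y,x_g)+\Delta(y,x_g,x_g)\right]\ ,\nonumber\\
K_2&=\frac{N_c}2\,\Delta(y,y',y')-\frac1{2N_c}\,\Delta(y,x_g,x_g)\ ,\nonumber\\
K_3&=\frac{N_c}2\,\Delta(y,v,y')-\frac1{2N_c}\,\Delta(y,y-v,x_g)\ ,\nonumber\\
K_4&=\frac14\sum\Delta(a_1,a_1+a_2,y)\ ,\nonumber\\
K_5&=x_g\left\{\frac{N_c}2\,\Delta(y,y',0)+\frac1{2N_c}\left[\Delta(y,x_g,0)+\Delta(y',-x_g,0)\right]\right\}\ .
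\label{K}
\end{align}
The sum in $K_4$ runs over the six permutations $(a_1,a_2,a_3)$ of $(y-v,\,v-y',\,y')$. It arises from dividing the integration cube of Eq.~(\ref{trace}) into simplices.

The integrals in the second line of Eq.~(\ref{A}) extend over both signs of the momentum fractions. The pole of $\rho$ and the soft-gluon poles of the $H_i$ all come from integrals to $z=-\infty$. Their products are defined by the convergent expression (\ref{Ka}).

The TMD distributions obey $d\ln\Phi_m(x,b)/d\ln\mu^2=a_sC_F[2\ln(\mu^2/\zeta)+3]$~\cite{Collins}. Differentiating Eq.~(\ref{form}) therefore gives the scale dependence of the second moment of pretzelosity,
\begin{equation}
\frac{d\,h_{1T}^{\perp(2)}(x)}{d\ln\mu}=\frac{\alpha_s}{\pi}\left[A_{h_{1T}^\perp}(x)+\frac32C_F\,h_{1T}^{\perp(2)}(x)\right]\ .
\label{evol}
\end{equation}

\subsection{Comparison with known results}

At order $u$, Eq.~(\ref{master}) gives
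\begin{align}
R_1(x)&=C_F\int_x^1\frac{dy}{y}\frac{2\xi^2}{(1-\xi)_+}\Phi_1(y)+\int dy\,dy'\left[\rho K_0+(y\leftrightarrow y')^*\right]T(y,y')\ ,\nonumber\\
K_0&=\frac{N_c}2\,\Delta(y,y')+\frac1{2N_c}\,\Delta(y,x_g)\ .
\label{R1}
\end{align}
We test Eqs.~(\ref{A}) and (\ref{R1}) against four published calculations.

{\it (i) Worm-gear function.} The part of $T$ proportional to $\lambda$ is real and symmetric. Its kernel can be written as
\begin{equation}
\frac{\theta(y-x)}{y}\left[C_F\frac{2(y-y'-x)}{y'}+N_c\frac{x(xy+xy'-y^2-y'^2)}{(x-y')(y-y')y'}\right]
+\frac{\theta(x_g-x)}{N_c}\frac{(x_g-x)^2}{(y-x)\,x_g\,y'}\ .
\end{equation}
The first term and the two-quark term are exactly the kernels found for $h_{1L}^\perp$ in Ref.~\cite{ZYL}. The second term describes a cut through an antiquark, which was not included there. It cancels the pole of the first term at $y'=0$.

{\it (ii) Boer-Mulders function.} For an unpolarized nucleon, $T=F(y,y')/(x_g+i0)$ with $F$ real and symmetric, and $\Phi_1(y)=i\pi F(y,y)$. The poles at $x_g=0$ and $y=x$ give
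\begin{equation}
\frac{R_1}{i\pi}=\int_x^1\frac{dy}{y}\,\frac{N_cF(x,y)-\xi F(y,y)/N_c}{(1-\xi)_+}+\frac1{N_c}\int_0^{1-x}dv\,\frac{v\,F(x,-v)}{(x+v)^2}-N_cF(x,x)\ .
\end{equation}
The last term arises where the two poles meet. There $\rho\,\Delta(y,y')\simeq\int_0^1d\tau\,\theta(y-x-\tau x_g)/(y-x+i0)$, and the lower limit of the $y$ integral gives $1-\ln(x_g+i0)$. The logarithm supplies the plus prescription, and the constant supplies $-N_cF(x,x)$. The corresponding evolution equation is Eq.~(21) of Ref.~\cite{MWZ}.

{\it (iii) Two-quark part of pretzelosity.} References~\cite{ZYL,CCM} use links off the light cone, with a parameter $\zeta_v$. The transversity tails in the two schemes are related by $\ln\zeta\to\ln(x^2\zeta_v^2)-1$. With this replacement, the terms of Eq.~(\ref{main}) that contain $h_{1T}^{\perp(2)}$ have the kernel of Eq.~(22) of Ref.~\cite{CCM}, including the constant at $\xi=1$.

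{\it (iv) Two-gluon part of pretzelosity.} Reference~\cite{CCM} also considers a color triplet state of a collinear quark and gluon, with fractions $x_0$ and $x_1=1-x_0$. In this state $h_{1T}^{\perp(2)}$, $H_1$ and $H_2$ vanish at lowest order. For $x>\max(x_0,x_1)$ the contributions come from $H_3(x_0,1,x_0)$ and $H_5(1,x_0)$, each with color weight $C_F$, and from $H_4(x_0,x_0\pm x_1,x_0)$, each with weight $1/2$. Including a factor $x_0$ from the quark spinors, the braces in Eq.~(\ref{A}) give
\begin{equation}
-\frac{(1-x)^2}{8}\left[\frac{x\,(N_c^2x_0+x_1)}{x_1^2\,(x-x_0)}-2N_cC_F\,x_0-\frac{2C_F}{N_c}\,x_1\right]\ .
\end{equation}
Equation~(27) of Ref.~\cite{CCM} can be rearranged into a constant times the same function of $x$, $x_0$ and $N_c$. We have not compared the constant, which depends on the normalization and phases of the state. This tests $K_3$, $K_4$ and $K_5$ together.

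We know of no earlier result for $K_1$ and $K_2$. They satisfy $yK_1+y'K_2=xK_0$, as invariance under transverse boosts requires.

\section{Pretzelosity in the polarized Drell-Yan process}

Let hadron $a$ be transversely polarized, with spin azimuth $\phi_a$, and let $\theta$ and $\phi$ be the lepton angles in the Collins-Soper frame. Pretzelosity produces the modulation $\sin^2\theta\sin(2\phi+\phi_a)$ when hadron $b$ is unpolarized, and $\sin^2\theta\cos(2\phi+\phi_a)$ when it is longitudinally polarized. These are the two structure functions left aside in Ref.~\cite{ZYL}. Up to an overall sign set by conventions, TMD factorization gives them as~\cite{AMS}
\begin{equation}
W[h]=\sum_q\frac{e_q^2}{N_c}\int d^2k_a\,d^2k_b\,\delta^2(\vec k_a+\vec k_b-\vec Q_\perp)\,
\frac{k_{a\perp}^2k_{b\perp}\cos(2\varphi_a+\varphi_b)}{2M_a^2M_b}\,h_{1T}^\perp(x_a,k_{a\perp})\,\bar h(x_b,k_{b\perp})\ ,
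\end{equation}
with $h=h_1^\perp$ and $h=h_{1L}^\perp$, respectively. The angles $\varphi_{a,b}$ are those of $\vec k_{a,b}$ relative to $\vec Q_\perp$. The sum includes quarks and antiquarks, and a bar on a distribution denotes the opposite flavor.

Take $\vec Q_\perp$ along the first axis. The weight is then $\sqrt2\,{\rm Re}(k_a^2k_b)/(M_a^2M_b)$, and in $b$ space the convolution becomes
\begin{equation}
3\sqrt2\,M_a^2M_b\,\frac{u^3}{3!}\,h_{1T}^{\perp(2)}(x_a,b)\,\bar h^{(1)}(x_b,b)\ .
\end{equation}
We insert Eq.~(\ref{form}) for both factors, with $\zeta_a\zeta_b=Q^4$, and transform back as in Eq.~(\ref{tail}) with $m=3$. Define $A_h$ by $R_1=M(\lambda A_{h_{1L}^\perp}-iA_{h_1^\perp})$. For $\Lambda_{\rm QCD}\ll Q_\perp\ll Q$ we find
\begin{align}
W[h]=\frac{6\alpha_sM_a^2M_b}{\pi^2Q_\perp^5}\sum_q\frac{e_q^2}{N_c}\bigg\{&A_{h_{1T}^\perp}(x_a)\,\bar h^{(1)}(x_b)+h_{1T}^{\perp(2)}(x_a)\,\bar A_h(x_b)\nonumber\\
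&+2C_F\,h_{1T}^{\perp(2)}(x_a)\,\bar h^{(1)}(x_b)\left(\ln\frac{Q^2}{Q_\perp^2}+\frac{11}6\right)\bigg\}\ .
\label{DY}
\end{align}
This is the term of leading power in $1/Q$ at fixed $Q_\perp$. We have derived it from TMD factorization. We have not carried out a separate collinear calculation at $Q_\perp\sim Q$, which would involve products of twist-four and twist-three functions.

\section{Summary}

We have calculated the complete order-$\alpha_s$ behavior of the pretzelosity at large transverse momentum, Eqs.~(\ref{main})--(\ref{K}), and the scale dependence of its second moment. The leading tails of all eight quark TMD distributions are now known. The calculation reduces to two diagrams and one mirror image in a self-dual background. It reproduces the known chiral-odd kernels at twist three and the partial results at twist four, and it gives the two Drell-Yan structure functions in Eq.~(\ref{DY}).

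We have also shown that the twist-two parts of $g_{1T}$, $h_{1L}^\perp$ and $h_{1T}^\perp$ follow at every order from the leading-twist matching. For the higher-twist part of pretzelosity, we have not calculated the $b$-independent one-loop term in Eq.~(\ref{form}). That term depends on the subtraction scheme and does not affect the tail at this order. Since Eq.~(\ref{master}) holds for every $m$, it can also be applied to the higher chiral-odd harmonics of targets with larger spin.

\end{document}
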